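\documentclass[preprint,aps,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Boundary effect and spectral gap in interacting spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boundary effect function measures how far a boundary reaches into a quantum ground state. Numerical work on free fermions has suggested that it decays exponentially whenever the bulk correlations do. We prove exponential decay for every translation-invariant spin chain that has a unique translation-invariant ground state and a bulk gap, provided the thermodynamic limit exists. The interaction may be strong and frustrated, and the finite chains need not be gapped. The decay length is at most proportional to the inverse gap, which is the optimal order. We also show that the suggestion fails without a gap: an $XY$ chain whose bulk is a product state has a boundary effect function bounded below by a power law. As a by-product, we find that a gapped ground state that is unique among translation-invariant ground states is unique among all ground states. This applies to the spin-1 Heisenberg chain.
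\end{abstract}

\maketitle

\section{Introduction}

A finite sample tells us about an infinite system only if its interior forgets how the sample was terminated. In a gapped system one expects this to happen within a short distance. The expectation is harder to justify than it appears. The gap is a property of the bulk, whereas a boundary is a strong perturbation that can bind states of arbitrarily small energy. Does the bulk gap nevertheless confine the influence of the boundary? Is a short correlation length, with or without a gap, already enough?

Cho introduced a quantity that makes these questions precise~\cite{cho14,cho15}. Let $\Psi^{(n)}$ be a ground state of a chain on the sites $[1,n]$, and let $\rho^{(n)}_X$ be its reduced density matrix on $X$. With the fidelity $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$, the boundary effect function (BEF) is
\begin{equation}
\mu_n(r)=\sqrt{1-F\big(\rho^{(n)}_{[1,n-r]},\rho^{(n+1)}_{[1,n-r]}\big)},\qquad
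\mu_\infty(r)=\limsup_{n\to\infty}\mu_n(r).
\end{equation}
It is sensitive to all measurements on $[1,n-r]$, however nonlocal. Ryu and Cho computed it numerically for the Ising and $XY$ chains~\cite{ryu24}. They found exponential decay in exactly those cases where the bulk correlations decay exponentially, and asked whether this is a general rule.

A bulk gap does imply exponential decay of correlations~\cite{has06,nac06}, but the corresponding results on boundaries need further input. Cho proved exponential decay of the BEF assuming that all the finite chains have nondegenerate, uniformly gapped ground states and that $\sup_n\mu_n(r)<1$ for some $r$~\cite{cho15}. The results of Refs.~\cite{bac12,der15} require a gap along a path joining the two Hamiltonians being compared. Arbitrary boundary terms have been treated for weakly coupled spins~\cite{yar05,hen22}. Bachmann, De Roeck, Donvil, and Fraas treated them for invertible frustration-free systems, obtaining stretched-exponential decay under the assumptions of local gaps and of insensitivity to open boundaries~\cite{bac22}. Their approach was recently extended to long-range interactions~\cite{cap26}. For the spin-1 Heisenberg chain, Tasaki used the proofs of the Haldane gap~\cite{oai1,oai2} to obtain stretched-exponential convergence for two particular boundary conditions, and uniqueness among translation-invariant ground states~\cite{tas26}. Uniqueness among all ground states was left open there. The title of the very recent preprint~\cite{loc26} also indicates a related subject. We have not seen its text and cannot exclude an overlap with Theorem~\ref{th:bulk} or Corollary~\ref{cor} below.

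This paper has two goals. The first is to derive exponential decay from properties of the bulk alone, for general interacting chains and arbitrary boundary terms (Theorems~\ref{th:bulk} and~\ref{th:bef}). In particular, we prove the exponential decay observed in Ref.~\cite{ryu24}. The second is to show that the gap cannot be replaced by decay of bulk correlations, so that the question of Ref.~\cite{ryu24} has a negative answer in general (Theorem~\ref{th:xy}).

\section{Gapped spin chains with arbitrary boundaries}

Let each site carry $\mathbb C^d$, $d\ge2$, and let $H=\sum_jh_j$. Here $h_j$ acts on the sites $j$ and $j+1$, all $h_j$ are translates of one another, and $\|h_j\|\le J$. For an interval $I$, $H_I$ is the sum of the terms supported in $I$. A state $\omega$ of the infinite chain is a ground state if $\omega(A^\dagger[H,A])\ge0$ for all local $A$. A translation-invariant state is a ground state exactly when it minimizes $\omega(h_0)$ among such states~\cite{bkr78}. We write $\omega_X$ for the density matrix of $\omega$ on $X$ and make two assumptions.
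\begin{itemize}
\item[(U)] There is only one translation-invariant ground state $\omega$.
\item[(G)] There is $\Delta>0$ such that, for all local $A$,
\begin{equation}
\omega(A^\dagger[H,A])\ge\Delta\big(\omega(A^\dagger A)-|\omega(A)|^2\big).
\label{eq:gap}
\end{equation}
\end{itemize}
In the Gelfand--Naimark--Segal (GNS) representation, with state vector $\Omega$ and Hamiltonian $H_\omega$, condition (G) reads $H_\omega\ge\Delta(1-|\Omega\rangle\langle\Omega|)$ and $H_\omega\Omega=0$. It implies that $\omega$ is pure~\cite{br}. Any local limit of nondegenerate finite-chain ground states with gap at least $\Delta$ satisfies Eq.~\eqref{eq:gap}. Taking for $A$ a one-site unitary with $\omega(A)=0$ shows that $\Delta\le4J$. Interactions of finite range reduce to this setting by grouping sites. Condition (U) survives the grouping, because the translates of a periodic ground state must average to the pure state $\omega$.

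To describe boundaries, we call
\begin{equation}
K=H_{[1,n]}+B\quad\text{on}\quad(\mathbb C^d)^{\otimes n}\otimes\mathcal H_E
\end{equation}
a \emph{completion} of the chain $[1,n]$ if $B$ is self-adjoint, bounded below, and acts trivially on the sites $2,\dots,n-1$. The environment $\mathcal H_E$ and the strength of $B$ are arbitrary. We shift $B$ so that the spectrum of $K$ begins at zero. Open chains and rings are completions. The GNS Hamiltonian of any ground state of the infinite or half-infinite chain is a completion of each of its finite intervals.

\begin{theorem}\label{th:bulk}
Assume (U) and (G), and let $0\le\varepsilon<\Delta$. There is a constant $C$, independent of $n$, $r$, and the completion $K$, such that
\begin{equation}
\big|\langle\Phi|A|\Phi'\rangle-\omega(A)\langle\Phi|\Phi'\rangle\big|
\le C\|A\|\exp\Big[-\frac{(\Delta-\varepsilon)\,r}{120J}\Big]
\label{eq:main}
\end{equation}
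for all normalized eigenvectors $\Phi,\Phi'$ of $K$ with eigenvalues at most $\varepsilon$ and all operators $A$ supported in $[r+1,n-r]$.
\end{theorem}

The proof is given in Appendix~\ref{app:a}. The bound contains no factor for the size of the support of $A$, so it controls the trace distance on the whole interior. It also has spectral consequences and a converse.

\begin{corollary}\label{cor}
Assume (U) and (G), and let $0<\varepsilon<\Delta$.
\begin{itemize}
\item[(i)] The infinite chain has no ground state other than $\omega$.
\item[(ii)] Every sufficiently long ring has a nondegenerate ground state and a gap larger than $\varepsilon$.
\item[(iii)] The number of eigenvalues in $[0,\varepsilon]$ of any completion is at most $C\dim\mathcal H_E$, with $C$ independent of $n$ and $B$.
\end{itemize}
Conversely, suppose that for some translation-invariant state $\omega$ and some $\varepsilon>0$ the left side of Eq.~\eqref{eq:main} is always at most $\beta(r)\|A\|$, where $\beta(r)\to0$. Then (U) and (G) hold with $\Delta=\varepsilon$.
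\end{corollary}

\begin{proof}
Write the right side of Eq.~\eqref{eq:main} as $\beta(r)\|A\|$. For (i), apply the bound to the GNS vector of any ground state on growing intervals.

For (ii), suppose that $\Phi\perp\Phi'$ are eigenvectors of a ring with eigenvalues at most $\varepsilon$. The ring is a completion wherever it is cut, so the bound applies to each of its two halves, with $r\ge n/4-1$. On the first half, the reduced states of $\Phi$ and $\Phi'$ then have fidelity at least $1-\beta(r)$. By Uhlmann's theorem, some unitary $A$ on the second half has $|\langle\Phi|A|\Phi'\rangle|\ge1-\beta(r)$. This matrix element is also at most $\beta(r)$, a contradiction for large $n$.

Part (iii) follows by taking the trace of Eq.~\eqref{eq:overlap} in Appendix~\ref{app:a}.

The proofs of (i) and (ii) used only $\beta(r)\to0$. Under the hypothesis of the converse, (U) therefore holds, and the ring ground states are gapped and converge to $\omega$. This gives (G).
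\end{proof}

The BEF requires more than Theorem~\ref{th:bulk}, since the region $[1,n-r]$ includes the left end and its edge modes. Let
\begin{equation}
H^{(n)}=b+H_{[1,n]}+B_n.
\end{equation}
Here $b$ is a fixed term on site $1$, and $B_n$ is an arbitrary term on site $n$ and possibly on finitely many further spins. Let $\Psi^{(n)}$ be any ground state of $H^{(n)}$.

\begin{theorem}\label{th:bef}
Assume (U) and (G).
\begin{itemize}
\item[(a)] There are constants $m$ and $C$, independent of the $B_n$, with the following property. Put $\chi_n=\|\rho^{(n)}_{[1,m]}-\rho^{(n+1)}_{[1,m]}\|_1$. Then, whenever $n-r\ge m$,
\begin{equation}
\tfrac18\chi_n^2\le\mu_n(r)^2\le C\big(\chi_n+e^{-\Delta r/(240J)}\big).
\label{eq:bef}
\end{equation}
\item[(b)] Suppose that, for one choice of the $B_n$ and infinitely many $n$, $H^{(n)}$ has a nondegenerate ground state with gap at least $\Gamma\in(0,\Delta]$. Then for every choice of the $B_n$,
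\begin{equation}
\sup_n\mu_n(r)\le Ce^{-\Gamma r/(480J)}.
\end{equation}
\end{itemize}
\end{theorem}

This is also proved in Appendix~\ref{app:a}. Part (a) leaves only two possibilities, and a fixed number of spins decides between them. If $\chi_n\to0$, as happens whenever $\Psi^{(n)}$ has a thermodynamic limit, then $\mu_\infty(r)\le\sqrt C\,e^{-\Delta r/(480J)}$. Otherwise $\mu_\infty(r)$ does not tend to zero at all. The second case can occur, for example in a chain of decoupled dimers with an unpaired spin at its left end. Part (b) replaces the overlap hypothesis of Ref.~\cite{cho15} by (U) and needs a gap for only one right boundary term.

Some condition like (U) is unavoidable, as is well known~\cite{cho14,bac22}. The chain $\sum_j\sigma^z_j\sigma^z_{j+1}-\sigma^z_n$ has nondegenerate gapped ground states, but each added spin reverses the N\'eel order, so $\mu_n(r)=1$.

\section{Boundary effect functions in specific models}

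\subsection{Transverse-field Ising model}

Consider
\begin{equation}
H^{(n)}=-\sum_{j=1}^{n-1}\sigma^x_j\sigma^x_{j+1}-g\sum_{j=1}^n\sigma^z_j,\qquad g>0.
\end{equation}
Its one-fermion energies are twice the singular values of the bidiagonal matrix with $g$ on the diagonal and $1$ next to it. For $g>1$ they are all at least $2(g-1)$. This gives (G) and the hypothesis of Theorem~\ref{th:bef}(b). Condition (U) for $g>1$ is a theorem of Araki and Matsui~\cite{ara85}.

For $g<1$ condition (U) fails, but duality restores it. By the Perron--Frobenius theorem, the ground state is nondegenerate and has $\prod_j\sigma_j^z=1$. All one-fermion energies but one are at least $2(1-g)$, so the gap within this parity sector is at least $2(1-g)$. In terms of $\tau^z_j=\sigma^x_j\sigma^x_{j+1}$ and $\tau^x_j=\sigma^z_1\cdots\sigma^z_j$, the Hamiltonian in this sector is
\begin{equation}
-g\sum_{j=1}^{n-2}\tau^x_j\tau^x_{j+1}-\sum_{j=1}^{n-1}\tau^z_j-g\tau^x_1-g\tau^x_{n-1}.
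\end{equation}
This is a paramagnetic Ising chain with boundary fields and a uniform gap, so Theorem~\ref{th:bef}(b) applies to it. The original reduced states commute with the parity of $[1,n-r]$. Their trace distance is thus attained on an even operator, and even operators on $[1,n-r]$ are supported on the dual sites $[1,n-r]$.

We conclude that $\sup_n\mu_n(r)$ decays exponentially for every $g\ne1$, as the numerical data of Ref.~\cite{ryu24} indicated.

\subsection{$XY$ model}

We next take the $XY$ chain at its saturation field, with a fixed transverse field on the last spin:
\begin{equation}
H^{(n)}=\sum_{j=1}^{n-1}(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1})+2\sum_{j=1}^n\sigma^z_j+\sigma^x_n.
\label{eq:xy}
\end{equation}
The infinite chain is gapless, and its only ground state is the product state with all spins down~\cite{ara85}. Every connected correlation in the bulk therefore vanishes.

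\begin{theorem}\label{th:xy}
The ground states of Eq.~\eqref{eq:xy} are nondegenerate and converge to the all-down state on every fixed interval $[1,m]$. Nevertheless,
\begin{equation}
\liminf_{n\to\infty}\mu_n(r)\ge\frac{1-o(1)}{4\sqrt2\,\pi r^2}\qquad(r\to\infty).
\end{equation}
\end{theorem}

The reason, derived in Appendix~\ref{app:b}, is that the boundary field creates a cloud of flipped spins with density asymptotic to $1/(2\pi j)$ at distance $j$. Power-law profiles caused by such a field are known in the critical regime~\cite{aff98}, where the bulk correlations are themselves algebraic. Here the profile occurs over an uncorrelated bulk.

A dimerized $XY$ chain shows that the order $J/\Delta$ of the decay length in Theorem~\ref{th:bulk} is optimal. Take $\sum_kt_k(\sigma^+_k\sigma^-_{k+1}+\sigma^-_k\sigma^+_{k+1})$, with $t_k=\lambda\in(0,1)$ for odd $k$ and $t_k=1$ for even $k$. Group two spins into a site, so that $J\le2$. Open chains that begin and end with a strong bond have gap at least $1-\lambda$ and converge to the Fermi sea $\omega$. Hence (G) holds with $\Delta=1-\lambda$. Any invariant state of minimal energy fills the same band and so agrees with $\omega$ on even operators. Its average with its parity image is then the pure state $\omega$, which gives (U).

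The open chain on the spins $1,\dots,2n+1$ has a zero mode with amplitude proportional to $(-\lambda)^j$ on spin $2j+1$. Filling this mode costs no energy and changes $\langle\sigma^z_{2j+1}\rangle$ by at least $2(1-\lambda^2)\lambda^{2j}$. The decay rate in Eq.~\eqref{eq:main} therefore cannot exceed $2\ln(1/\lambda)$, which is asymptotic to $2\Delta$ as $\lambda\to1$.

\subsection{Spin-1 Heisenberg model}

For $h_j=\mathbf S_j\cdot\mathbf S_{j+1}$ with spin 1, Theorem 2.1 of Ref.~\cite{tas26} states that (U) and (G) hold. Reference~\cite{oai2} proves that long odd chains with a field $3/5$ at both ends have nondegenerate ground states with a uniform gap. Both are preprints that rely on numerical certificates, which we take as given.

With these inputs, Corollary~\ref{cor} shows that the Heisenberg chain has exactly one infinite-volume ground state, and that long rings of either parity are gapped. Theorem~\ref{th:bulk} improves the local convergence rate $\sqrt n\,e^{-c\sqrt n}$ of Ref.~\cite{tas26} to $e^{-cn}$. It extends this rate to all boundary conditions and to all eigenstates below any fixed $\varepsilon<\Delta$, so that such edge states are exponentially localized. Finally, with $b=-\frac35S^z_1$, Theorem~\ref{th:bef}(b) gives an exponentially decaying BEF for every right boundary term.

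\section{Conclusion}

We have shown that, in a translation-invariant chain with a single bulk phase, the bulk gap confines the effect of any boundary to a length of order $J/\Delta$. Decay of bulk correlations alone does not. The agreement between the BEF and the correlations seen in the gapped examples of Ref.~\cite{ryu24} is thus explained by their common cause, the gap. Our prefactors come from compactness arguments and are not explicit, and the numerical constants in the exponents are not optimized. The proof is specific to one dimension, and anyons obstruct a direct extension to two~\cite{bac22}. The exact form of the BEF at a critical point also remains to be determined.

\appendix

\section{Derivation of the decay bounds}\label{app:a}

The argument has three steps. A state of low energy resembles $\omega$ on some window near each end. Exchanging the part between these windows with a copy of $\omega$ costs little energy, so the gap forces every low-energy state to overlap with $\omega$ on the whole interior. An energy filter then turns this overlap into an exponential bound.

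Several ingredients have precedents. Variational replacement of part of a state is used in Ref.~\cite{bac22}. Our dressed swap is a disorder operator, in the sense of Ref.~\cite{lev20}, for the exchange of two copies. That a nonzero overlap can lead to exponential decay is Cho's idea~\cite{cho14,cho15}, and Gaussian filters are a standard tool~\cite{has06,has07}.

Besides textbook facts~\cite{br}, we use Matsui's split theorem~\cite{mat13}, which builds on Hastings' area law~\cite{has07}; see also Ref.~\cite{uka24}. It states that a ground state of a bounded finite-range interaction satisfying Eq.~\eqref{eq:gap} is quasi-equivalent to a product of states on the two half-chains. Since $\omega$ is pure, this means that its GNS space factorizes as $\mathcal H_L\otimes\mathcal H_R$, with the spins $j\le0$ acting on $\mathcal H_L$ and the spins $j\ge1$ on $\mathcal H_R$.

Throughout, $\phi_X$ is the reduced density matrix of a unit vector $\Phi$ on $X$.

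\subsection{Good windows}

\begin{lemma}\label{l:window}
For all $\ell\ge2$ and $\eta>0$ there is $R$ with the following property. If $K$ is a completion and $\langle\Phi|K|\Phi\rangle\le\Delta$, then every interval $I\subset[2,n-1]$ of $R$ sites contains an interval $W$ of $\ell$ sites with $\|\phi_W-\omega_W\|_1<\eta$.
\end{lemma}

\begin{proof}
The trial state $\phi_{I^c}\otimes\omega_I$ has nonnegative energy. Compared with $\Phi$, it changes only the energy inside $I$ and that of the two bonds leaving $I$. Hence
\begin{equation}
\Tr(\phi_IH_I)\le\omega(H_I)+4J+\Delta.
\label{eq:energy}
\end{equation}
Suppose the lemma fails for every $R$, and choose a counterexample for each. Extend $\phi_I$ in any way to the infinite chain. Let $\nu_R$ be the uniform probability measure on the $R-\ell+1$ translates of this state that bring a subinterval of $I$ to $[1,\ell]$.

The state space is compact and metrizable in the weak$^*$ topology, so a subsequence of $\nu_R$ converges to a measure $\nu$, which is translation invariant. By Eq.~\eqref{eq:energy}, the barycenter of $\nu$ has energy per bond at most $\omega(h_0)$, so it equals $\omega$ by (U). As $\omega$ is pure, $\nu$ is the point mass at $\omega$. But every $\nu_R$ is supported on the closed set of states whose distance from $\omega$ on $[1,\ell]$ is at least $\eta$. This is a contradiction.
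\end{proof}

\subsection{Swap across a window}

Take two copies of the chain. Let $S_X$ exchange the copies on $X$, and put $\mathbb H_W=H_W\otimes1+1\otimes H_W$. A swap on a long interval changes the energy only at the ends of the interval. The next lemma shows that a local unitary removes almost all of this cost.

\begin{lemma}\label{l:swap}
For every $\eta>0$ there are an interval $W=[x,y]$ and a unitary $U$ on the two copies of $[x+1,y-1]$ such that
\begin{equation}
D=(S_xU)^\dagger\,\mathbb H_W\,(S_xU)-\mathbb H_W
\quad\text{satisfies}\quad
\Tr[(\omega_W\otimes\omega_W)D]\le\eta.
\end{equation}
The same $D$ is obtained with $S_yU'$ in place of $S_xU$, where $U'=S_{[x+1,y-1]}U$.
\end{lemma}

\begin{proof}
The last statement holds because $S_yU'=S_WS_xU$ and $S_W$ commutes with $\mathbb H_W$.

Work in the doubled GNS representation, which is irreducible. Put $\mathbb H=H_\omega\otimes1+1\otimes H_\omega$ and $\Theta=\Omega\otimes\Omega$. By the split theorem, there is a unitary $V=V^\dagger$ that exchanges the two factors $\mathcal H_L$. Conjugation by $V$ changes the doubled interaction only on the bond $[0,1]$, by $D_0=S_0\mathbb H_{[0,1]}S_0-\mathbb H_{[0,1]}$. Thus $V\mathbb HV$ and $\mathbb H+D_0$ generate the same dynamics of observables, and by irreducibility $V\mathbb HV=\mathbb H+D_0+c$ for a number $c$. Conjugating again and using $VD_0V=-D_0$ gives $c=0$. In particular, $\Xi=V\Theta$ lies in the domain of $\mathbb H$.

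Let $X$ be a local Hermitian operator. Choose $W$ so that its interior contains the sites $0,1$ and the support of $X$, and set $U=e^{iX}S_{[x+1,0]}$. Then $Ve^{-iX}\mathbb He^{iX}V=\mathbb H+D$. With $\dot X=i[\mathbb H,X]$, the expectation of $D$ in $\Theta$ is therefore
\begin{equation}
\mathcal E(X)=\langle e^{iX}\Xi|\mathbb H|e^{iX}\Xi\rangle
=\langle\Xi|\mathbb H|\Xi\rangle+\int_0^1\langle e^{isX}\Xi|\dot X|e^{isX}\Xi\rangle\,ds.
\label{eq:cost}
\end{equation}
This formula holds for every bounded Hermitian $X$ that preserves the domain of $\mathbb H$ and has bounded $\dot X$. It shows that $\mathcal E$ is continuous under bounded strong convergence of the pair $(X,\dot X)$.

There is a Hermitian $X_*$, acting only in the span of $\Xi$ and $\Theta$, with $e^{iX_*}\Xi=\Theta$. Then $\mathcal E(X_*)=0$ and $\dot X_*$ has finite rank. It remains to approximate $X_*$ by local operators. For a normalized Gaussian $f$, write $X_f=\int f(t)e^{it\mathbb H}Xe^{-it\mathbb H}dt$, so that $i[\mathbb H,X_f]=-X_{f'}$. We make three successive approximations, each of which changes $\mathcal E$ arbitrarily little.

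First, as the width of $f$ tends to zero, $(X_*)_f\to X_*$ and $(\dot X_*)_f\to\dot X_*$ strongly. Fix a narrow $f$.

Second, Kaplansky's density theorem gives a bounded sequence of local Hermitian $Y_k$ converging strongly to $X_*$. By dominated convergence, $(Y_k)_f\to(X_*)_f$ and $(Y_k)_{f'}\to(X_*)_{f'}$ strongly. Fix $Y=Y_k$ with $k$ large.

Third, define the local operator $Y^I_f$ like $Y_f$, with $\mathbb H_I$ in place of $\mathbb H$. As $I\uparrow\mathbb Z$, we have $Y^I_f\to Y_f$ and $Y^I_{f'}\to Y_{f'}$ in norm. The operator $i[\mathbb H,Y^I_f]$ differs from $-Y^I_{f'}$ by the commutator with the bonds leaving $I$. This commutator tends to zero, because $Y_f$ is quasi-local and those bonds move to infinity.

Hence $\mathcal E(Y_f^I)\le\eta$ for suitable choices.
\end{proof}

By translation invariance, $W$ may be placed anywhere. If it has $\ell$ sites, then $\|D\|\le4J\ell$.

\subsection{Overlap with the bulk state}

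\begin{lemma}\label{l:overlap}
For $0<\gamma<\Delta$ there are $r_0$ and $\kappa>0$ with the following property. Let $K$ be a completion with $n>2r_0$, let $P$ be its spectral projector on $[0,\gamma]$, and put $M=[r_0+1,n-r_0]$. Then
\begin{equation}
P(\omega_M\otimes1)P\ge\kappa P.
\label{eq:overlap}
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=(\Delta-\gamma)/8$, and let $\ell$ be the window length from Lemma~\ref{l:swap}. Apply Lemma~\ref{l:window} with accuracy $\eta/(4J\ell)$, and set $r_0=R+1$. A unit vector $\Phi=P\Phi$ then has good windows $[x_1,y_1]\subset[2,r_0]$ and $[x_2,y_2]\subset[n-r_0+1,n-1]$.

Let the first copy be the system with Hamiltonian $K$, and the second the GNS system of $\omega$. Define
\begin{equation}
\mathcal S=U_1'\,S_{[y_1,x_2]}\,U_2,\qquad\mathbb K=K\otimes1+1\otimes H_\omega,
\end{equation}
where $U_1'$ and $U_2$ are the unitaries of Lemma~\ref{l:swap} in the two windows. All terms of $\mathbb K$ that are not contained in a window commute with $\mathcal S$, so $\mathcal S^\dagger\mathbb K\mathcal S=\mathbb K+D_1+D_2$. Each $D_i$ has expectation at most $2\eta$ in $\Phi\otimes\Omega$. The vector $\mathcal S(\Phi\otimes\Omega)$ thus has energy at most $\gamma+4\eta=(\Delta+\gamma)/2$. Since $K\ge0$ and $H_\omega\ge\Delta(1-|\Omega\rangle\langle\Omega|)$,
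\begin{equation}
\big\|(1\otimes\langle\Omega|)\,\mathcal S(\Phi\otimes\Omega)\big\|^2\ge\frac{\Delta-\gamma}{2\Delta}.
\label{eq:lower}
\end{equation}

Now expand $\mathcal S=S_M\sum_aX_a\otimes Y_a$. The $Y_a$ are the $d^{4r_0}$ matrix units on $[1,n]\setminus M$ in the second copy, and the $X_a$ act on the same sites of the first copy, with $\|X_a\|\le1$. The vector in Eq.~\eqref{eq:lower} equals $\sum_aX_aG_a\Phi$, where $G_a=\Tr_{M^c}(Y_a|\Omega\rangle\langle\Omega|)$ acts on $M$ in the first copy. For any vectors $u,v$ with $\|u\|\le1$,
\begin{equation}
G=\Tr_{M^c}|u\rangle\langle v|\quad\Longrightarrow\quad G^\dagger G\le\Tr_{M^c}|v\rangle\langle v|.
\label{eq:cs}
\end{equation}
Indeed, if $\hat u,\hat v$ are the coefficient matrices across the cut, then $G=\hat u\hat v^\dagger$ and $\hat u^\dagger\hat u\le1$. The left side of Eq.~\eqref{eq:lower} is therefore at most $d^{8r_0}\langle\Phi|\omega_M|\Phi\rangle$. This proves the lemma with $\kappa=d^{-8r_0}(\Delta-\gamma)/(2\Delta)$.
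\end{proof}

The windows depend on $\Phi$, but $M$ and $\kappa$ do not. Because the bound holds on the whole spectral subspace, we will not need a gap of $K$.

\subsection{Energy filter}

Let $A$ be supported in an interval, and let $M\subset[2,n-1]$ be that interval enlarged by $s$ sites on each side. For any completion $K$, the Lieb--Robinson bound~\cite{lie72} holds in the form
\begin{equation}
\big\|e^{itK}Ae^{-itK}-e^{itH_M}Ae^{-itH_M}\big\|\le\|A\|\frac{(4J|t|)^{s+1}}{(s+1)!}.
\label{eq:lr}
\end{equation}
To check the constants, use Duhamel's formula. It bounds the left side by the time integral of the norm of the commutator of $e^{iuH_M}Ae^{-iuH_M}$ with the two bonds leaving $M$. For $s=0$ this gives $4J|t|\,\|A\|$. For $s\ge1$, those bonds commute with the evolution of $A$ in the interval enlarged by only $s-1$ sites, and induction applies.

Equation~\eqref{eq:lr} and the next lemma also hold, with the same proofs, in the one-sided geometry. There $M$ begins at site $1$ and is enlarged only to the right, and all Hamiltonians, including $H_M$, have the same left boundary term $b$.

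\begin{lemma}\label{l:filter}
Let $A$, $M$, and $s$ be as above, let $K$ and $K_*$ be completions, and let $0<\delta\le\Delta$. Let $\Omega_1,\dots,\Omega_N$ be normalized eigenvectors of $K_*$ with eigenvalues $E_k$, and let $\sigma$ be the sum of their reduced density matrices on $M$. Let $\Phi,\Phi'$ be normalized eigenvectors of $K$ with eigenvalues $E,E'\le\gamma-\delta$. Suppose that
\begin{itemize}
\item[(1)] $P\sigma P\ge\kappa P$, where $P$ is the spectral projector of $K$ on $[0,\gamma]$;
\item[(2)] the $K_*$-spectral support of each $A\Omega_k$ has distance at least $\delta$ from $E_k+E-E'$.
\end{itemize}
Then $|\langle\Phi|A|\Phi'\rangle|\le8\sqrt{N/\kappa}\,\|A\|\,e^{-\delta s/(60J)}$.
\end{lemma}

\begin{proof}
Let $\|A\|=1$, $T=(s+1)/(30J)$, and $q=e^{-\delta T/2}$. Let $f$ be the centered Gaussian density of variance $T/\delta$. Its mass outside $[-T,T]$ is at most $q$. Its Fourier transform $\hat f(x)=e^{-x^2T/(2\delta)}$ is at most $q$ for $|x|\ge\delta$. For a Hamiltonian $G$, define
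\begin{equation}
A[G]=\int f(t)\,e^{-i(E-E')t}\,e^{itG}Ae^{-itG}\,dt.
\end{equation}
For $|t|\le T$, the right side of Eq.~\eqref{eq:lr} is at most $(4e/30)^{s+1}\le e^{-s-1}\le q$. Hence both $A[K]$ and $A[K_*]$ lie within $3q$ of $A[H_M]$.

By (2), the vector $A[K_*]\Omega_k=\hat f(K_*-E_k-E+E')A\Omega_k$ has norm at most $q$, so $\|A[H_M]\Omega_k\|\le4q$. Since $A[H_M]$ is supported in $M$, we can bound an operator norm by the Hilbert--Schmidt norm on $M$:
\begin{equation}
\|A[H_M]\sigma^{1/2}\|^2\le\sum_k\|A[H_M]\Omega_k\|^2\le16Nq^2.
\end{equation}
With $\|\sigma\|\le N$, this gives $\|A[K]\sigma^{1/2}\|\le7q\sqrt N$.

Now put $\zeta=A[K]^\dagger\Phi=\hat f(K-E')A^\dagger\Phi$. Then $\langle\zeta|\Phi'\rangle=\langle\Phi|A|\Phi'\rangle$, $\|(1-P)\zeta\|\le q$, and $\|\sigma^{1/2}\zeta\|\le7q\sqrt N$. By (1),
\begin{equation}
\sqrt\kappa\,\|P\zeta\|\le\|\sigma^{1/2}P\zeta\|\le\|\sigma^{1/2}\zeta\|+\sqrt N\,\|(1-P)\zeta\|\le8q\sqrt N.
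\end{equation}
The claim follows because $P\Phi'=\Phi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bulk}]
Replace $A$ by $A-\omega(A)$, which at most doubles its norm. Then $A\Omega$ has spectral support in $[\Delta,\infty)$. Put $\delta=(\Delta-\varepsilon)/2$ and $\gamma=\varepsilon+\delta$, and take $r_0$, $\kappa$, and $M$ from Lemma~\ref{l:overlap}. For $r\ge r_0$, Lemma~\ref{l:filter} applies with $K_*=H_\omega$, $N=1$, $\Omega_1=\Omega$, and $s=r-r_0$, and gives Eq.~\eqref{eq:main}. Smaller $r$ are covered by enlarging $C$.
\end{proof}

\subsection{Boundary effect function}

We now prove Theorem~\ref{th:bef}. The inequalities
\begin{equation}
1-F(\rho,\sigma)\le\tfrac12\|\rho-\sigma\|_1\le\sqrt{2[1-F(\rho,\sigma)]}
\label{eq:fvg}
\end{equation}
give the lower bound in Eq.~\eqref{eq:bef}, and reduce the upper bounds to estimates of the trace distance.

The half-infinite chain $b+\sum_{j\ge1}h_j$ has a pure ground state $\omega_+$, since its ground states form a nonempty closed face of the state space~\cite{br}. Let $H_+$ and $\Omega_+$ be its GNS Hamiltonian and vector. The representation is irreducible. Let $Q_x$ be the spectral projector of $H_+$ on $[0,x]$, and fix $0<\delta\le\Delta/4$.

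\emph{Step 1: $Q_{3\delta}$ has finite rank.}
Let $\Phi_1,\dots,\Phi_p$ be orthonormal vectors in its range, and let $\eta>0$. By irreducibility there is a local Hermitian $Y$ with $\|Y\Phi_k-k\Phi_k\|\le\eta/2$ for all $k$. Its spectral projectors $\Pi_k$ on $(k-\frac12,k+\frac12)$ are local and mutually orthogonal, and $\|\Pi_k\Phi_k-\Phi_k\|\le\eta$. Apply Lemma~\ref{l:overlap} with $\gamma=3\delta$ to $H_+$, as a completion of an interval $[1,n]$ that contains the support of $Y$. This gives
\begin{equation}
\kappa\le\langle\Phi_k|\omega_M|\Phi_k\rangle\le\Tr_{[1,n]}(\Pi_k\omega_M)+2\eta.
\end{equation}
Summing over $k$ yields $p(\kappa-2\eta)\le d^{2r_0}$. Hence $p\le d^{2r_0}/\kappa$.

\emph{Step 2: one-sided overlap.}
Let $K$ be $H^{(n)}$ minus its ground-state energy, and let $P$ be its spectral projector on $[0,\delta]$. Take $\ell$ from Lemma~\ref{l:swap} with $\eta=\delta/6$. By Lemma~\ref{l:window}, there is $r_1$ such that every unit vector $\Phi=P\Phi$ is within $\eta/(4J\ell)$ of $\omega$ on some window $[x,y]\subset[n-r_1+1,n-1]$. By Theorem~\ref{th:bulk}, applied to $H_+$ as a completion of $[1,2n]$, the state $\omega_+$ is equally close to $\omega$ on this window once $n$ exceeds a constant $n_1$.

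Put $\mathcal S=S_{[1,x]}U$. The two copies share the term $b$, so conjugation by $\mathcal S$ changes $K\otimes1+1\otimes H_+$ only by $D$. The energy of $\mathcal S(\Phi\otimes\Omega_+)$ is therefore at most $\delta+3\eta=3\delta/2$, and
\begin{equation}
\big\|(1\otimes Q_{2\delta})\,\mathcal S(\Phi\otimes\Omega_+)\big\|^2\ge\tfrac14.
\end{equation}
By Step 1, $Q_{2\delta}=\sum_{k=1}^N|\Omega_k\rangle\langle\Omega_k|$ with eigenvectors $\Omega_k$ of $H_+$. Put $M=[1,n-r_1]$ and $\sigma=\Tr_{M^c}Q_{2\delta}$. Expand $\mathcal S$ in the $d^{2r_1}$ matrix units of the last $r_1$ sites, as in Lemma~\ref{l:overlap}, and use Eq.~\eqref{eq:cs} with $v=\Omega_k$. The left side is then at most $d^{4r_1}\langle\Phi|\sigma|\Phi\rangle$, so
\begin{equation}
P\sigma P\ge\tfrac14d^{-4r_1}P.
\end{equation}

\emph{Step 3: removal of the edge modes.}
By irreducibility and Step 1, there is $m$ such that $X\mapsto Q_{3\delta}XQ_{3\delta}$ maps the operators on $[1,m]$ onto all operators on the range of $Q_{3\delta}$. Fix a linear right inverse of this map. For $A$ supported in $[1,n-r]$ with $n-r\ge m$, it provides an operator $\Lambda(A)$ on $[1,m]$ with
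\begin{equation}
Q_{3\delta}\,[A-\Lambda(A)]\,Q_{3\delta}=0,\qquad\|\Lambda(A)\|\le C_1\|A\|.
\end{equation}
Each $[A-\Lambda(A)]\Omega_k$ has spectral support in $[3\delta,\infty)$, while $E_k\le2\delta$. We may thus apply the one-sided Lemma~\ref{l:filter} to $A-\Lambda(A)$, with $K_*=H_+$, $\Phi=\Phi'=\Psi^{(n)}$, $\gamma=\delta$, and $s=r-r_1$. It gives
\begin{equation}
\big|\langle\Psi^{(n)}|A-\Lambda(A)|\Psi^{(n)}\rangle\big|\le C_2\|A\|\,e^{-\delta r/(60J)}.
\end{equation}
In the excluded cases $r<r_1$ and $n\le n_1$, $r$ is bounded, so enlarging $C_2$ covers them. The same estimate holds for $\Psi^{(n+1)}$ with the same $\Lambda(A)$. Subtracting and maximizing over $\|A\|\le1$, we obtain
\begin{equation}
\big\|\rho^{(n)}_{[1,n-r]}-\rho^{(n+1)}_{[1,n-r]}\big\|_1\le C_1\chi_n+2C_2\,e^{-\delta r/(60J)}.
\label{eq:final}
\end{equation}
The choice $\delta=\Delta/4$ proves (a).

For (b), take $\omega_+$ to be a local limit of the gapped ground states. It satisfies the gap inequality of the half-infinite chain with constant $\Gamma$, so it is pure. With $\delta=\Gamma/4$ we have $Q_{3\delta}=|\Omega_+\rangle\langle\Omega_+|$, and we can take $\Lambda(A)=\omega_+(A)\,1$. The term $C_1\chi_n$ is then absent from Eq.~\eqref{eq:final}. \qed

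\section{Derivation of the lower bound for the $XY$ model}\label{app:b}

Rotate every second spin of Eq.~\eqref{eq:xy}, including the last, by $\pi$ about the $z$ axis. This leaves each $\sigma^z_j$ unchanged and makes all off-diagonal matrix elements nonpositive. These elements connect all configurations, so the ground state is nondegenerate by the Perron--Frobenius theorem.

Label the spins from the right end. Following Ref.~\cite{bil99}, add an auxiliary spin $0$ and replace the boundary term $-\sigma^x_1$ by $-\sigma_0^x\sigma_1^x$. The two sectors $\sigma^x_0=\pm1$ are exchanged by a global rotation about the $z$ axis, so they have the same $\langle\sigma^z_j\rangle$. With Jordan--Wigner fermions $f_j=(\alpha_j+i\beta_j)/2$, the Hamiltonian is, up to a constant,
\begin{equation}
i\sum_{j,k=1}^n(L_n)_{jk}\,\alpha_j\beta_k\pm i\alpha_1\beta_0,
\end{equation}
where $L_n$ has $2$ on the diagonal and $-1$ on both adjacent diagonals. In a ground state, $-\langle i\alpha_j\beta_k\rangle$ is the polar factor of the coefficient matrix $(\pm e_1,L_n)$. The probability that spin $j$ points up is therefore
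\begin{equation}
p_j^{(n)}=\tfrac12\big[1-(Y_n)_{jj}\big],\qquad Y_n=L_nZ_n^{-1},\qquad Z_n=(L_n^2+e_1e_1^T)^{1/2}.
\end{equation}

On $\ell^2(\mathbb N)$, $L_n$ and $Z_n$ converge strongly to their half-line versions $L$ and $Z$. The $Y_n$ are contractions with $Y_nZ_n=L_n$, and $Z$ has dense range because $L$ is injective. Hence $Y_n$ converges strongly to the contraction $Y$ with $YZ=L$, and $p_j^{(n)}\to p_j=(1-Y_{jj})/2$. If we label the spins from the left end instead, the rank-one term tends strongly to zero, and the same argument gives $Y=1$. This proves convergence to the all-down state on every fixed interval at the left end.

To compute $p_j$, use the strongly convergent integrals
\begin{equation}
Y=\frac2\pi\int_0^\infty L\,(Z^2+s^2)^{-1}ds,\qquad1=\frac2\pi\int_0^\infty LG\,ds,\qquad G=(L^2+s^2)^{-1},
\end{equation}
together with $(Z^2+s^2)^{-1}=G-Ge_1e_1^TG/(1+G_{11})$. The resolvent $(L-is)^{-1}=(L+is)G$ has $(j,1)$ element $w^j$, where $w+w^{-1}=2-is$ and $|w|<1$. Thus $(LG)_{j1}=\operatorname{Re}w^j$ and $sG_{j1}=\im w^j$, and we find
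\begin{equation}
p_j=\frac1{2\pi}\int_0^\infty\frac{\im w^{2j}}{s+\im w}\,ds.
\end{equation}

For all $s>0$ we have $\im w>0$. For $s\ge1$, $|w|$ is bounded away from $1$ and is at most $1/s$, so this range contributes an amount exponentially small in $j$. For small $s$, $w=\exp[-e^{-i\pi/4}\sqrt s+O(s^{3/2})]$. Hence $|w|\le e^{-c\sqrt s}$ and $\im w\ge c\sqrt s$ on $(0,1]$ for some $c>0$. Substituting $s=(k/j)^2$ and using dominated convergence,
\begin{equation}
\lim_{j\to\infty}jp_j=\frac{\sqrt2}{\pi}\int_0^\infty e^{-\sqrt2k}\sin(\sqrt2k)\,dk=\frac1{2\pi}.
\end{equation}

Finally, the spin with label $j>r$ in the chain of length $n$ lies in the region compared by the BEF, and it has label $j+1$ in the chain of length $n+1$. Equation~\eqref{eq:fvg} gives $|p_j-p_{j+1}|\le\sqrt2\liminf_n\mu_n(r)$. Summing over $r<j\le2r$,
\begin{equation}
\sqrt2\,r\liminf_{n\to\infty}\mu_n(r)\ge p_{r+1}-p_{2r+1}=\frac{1+o(1)}{4\pi r},
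\end{equation}
which proves Theorem~\ref{th:xy}. \qed

\end{document}
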